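\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Ran{\operatorname{Ran}}

\begin{document}

\title[Conformal Killing Tensor Fields and Null Vectors]
{On Conformal Killing Symmetric Tensor Fields\\ and Complex Null Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symmetric tensor field on a Riemannian manifold is {\it conformal Killing}
if its symmetrized covariant derivative is divisible by the metric.
We give a short self-contained proof of the theorem of Dairbekov and
Sharafutdinov: A trace-free field of this kind that vanishes on a hypersurface
of a connected manifold vanishes everywhere. In dimensions $n\ge3$, the hard
part is to show that a field of rank $m$ is determined by a finite jet at one
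point. We obtain this, with the sharp order $2m$, by counting the zeros of one
polynomial in one variable.
\end{abstract}

\maketitle

\section{Introduction}

A vector field on a Riemannian manifold $(M,g)$ is {\it conformal Killing} if
its local flow preserves the metric up to a factor. For the corresponding
covector field $u$, this means that $\nabla_{\!a}u_b+\nabla_{\!b}u_a$ is
proportional to $g_{ab}$. The condition extends to tensor fields of higher rank
as follows.

Throughout the paper, $M$ has dimension $n\ge2$ and may have a boundary. Metrics
and fields are real and $C^\infty$-smooth. Let $S^m\tau'_M$ be the bundle of
symmetric covariant tensors of rank $m$, which is zero for $m<0$, and let
$\sigma$ be the symmetrization. We use the operators
$$
du=\sigma\nabla u,\qquad iu=\sigma(g\otimes u),\qquad
(ju)_{a_1\dots a_{m-2}}=g^{bc}u_{bca_1\dots a_{m-2}} .
$$
The last two are adjoint to each other. A field $u\in C^\infty(S^m\tau'_M)$ is
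{\it trace-free} if $ju=0$, and it is {\it conformal Killing} if
\begin{equation}\label{ck}
du=iv
\end{equation}
for some $v\in C^\infty(S^{m-1}\tau'_M)$.

Our purpose is to give simple proofs of two known theorems. The second one is
the main result of Dairbekov and Sharafutdinov \cite{DS}, and the first one
carries most of its difficulty.

\begin{Theorem}\label{jet}
Let $u$ be a trace-free conformal Killing field of rank $m\ge0$ on a connected
Riemannian manifold $M$. If $n\ge3$ and
\begin{equation}\label{init}
u(x_0)=0,\quad \nabla u(x_0)=0,\quad\dots,\quad\nabla^{2m}u(x_0)=0
\end{equation}
at a point $x_0\in M$, then $u\equiv0$. Thus such fields form a
finite-dimensional space for $n\ge3$. If $n=2$, then $u\equiv0$ provided that
$u$ vanishes to infinite order at an interior point.
\end{Theorem}

In \cite[Theorem 1.1]{DS}, the statement is proved with up to $6m$ derivatives
in place of $2m$, by a long elimination based on commutation formulas for
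$d$, the divergence, and the Laplacian. The sharp order $2m$ is known from the
work of Eastwood \cite{Ea} and of Branson, \v Cap, Eastwood, and Gover
\cite{BCEG}. It is derived there from the Bernstein--Gelfand--Gelfand
resolution and from Kostant's theorem on Lie algebra cohomology, respectively.
One can also check that the system has no complex characteristics and invoke
the general criterion for finite type \cite[Proposition 1.7.5]{Sp}; see
\cite{IMOT} for a recent account of this condition. That criterion depends on
Hilbert's Nullstellensatz and does not specify the order.

\begin{Theorem}\label{main}
Let $M$ be a connected Riemannian manifold of dimension $n\ge2$, and let
$\Gamma$ be a nonempty smooth hypersurface in $M$, possibly an open part of
$\partial M$. If $u$ is a trace-free conformal Killing field of any rank and
$u|_\Gamma=0$, then $u\equiv0$.
\end{Theorem}

This is \cite[Theorem 1.3]{DS}. A shorter proof was given by Heil, Moroianu,
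and Semmelmann \cite{HMS}, who quote the determination by the $2m$-jet from the
literature. Both theorems have a version without the trace condition
(cf.\ \cite[Corollaries 1.2 and 1.4]{DS}).

\begin{Corollary}\label{cor}
Let $du=iv$, and let $u$ satisfy the hypotheses of Theorem~$\ref{jet}$ or of
Theorem~$\ref{main}$, except possibly $ju=0$. Then $u=iw$ and $v=dw$ for some
$w\in C^\infty(S^{m-2}\tau'_M)$. In the second case, $w|_\Gamma=0$.
\end{Corollary}

The scheme of our proof is as follows. Equation \eqref{ck} says that
$(\nabla_\xi u)(\xi,\dots,\xi)=0$ for every complex null vector $\xi$.
Differentiate $u$ in $2m+1$ null directions that lie on one conic, and evaluate
the result at a variable point of the same conic. This gives a polynomial of
degree at most $2m$ in the parameter of the conic. Up to curvature terms the
derivatives commute, so each of the $2m+1$ directions is a root, and the
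polynomial is zero. Therefore $\nabla^{2m+1}u$ is controlled by the lower
derivatives, and Gronwall's inequality applies.

This count of zeros (Lemma~\ref{conic}) replaces the elimination, the
representation theory, and the finite type criterion mentioned above. It is the
only step for which we claim novelty; we have not found it in the literature.
The description of trace-free tensors by their values on the complex null cone
is classical, see \cite{BT}, and our parametrization of the conic is the usual
spinor one, see \cite{PR}. The passage from a hypersurface to the jet at a point
and then to ordinary differential equations follows the plan of \cite{DS}. So
does the reduction to holomorphic functions for $n=2$; see also \cite{Fox}.
Apart from calculus and the Ricci identity, we use only the existence of
isothermal coordinates and the identity theorem for holomorphic functions, both
for $n=2$ alone.

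The paper is arranged as follows. Section 2 contains two algebraic lemmas.
In Section~3, Theorem~\ref{main} and Corollary~\ref{cor} are derived from
Theorem~\ref{jet}. The latter is proved in Section~4 for $n\ge3$ and in
Section~5 for $n=2$.

\section{Symmetric tensors on the null cone}

Fix $x\in M$, and let $T_x$ and $T'_x$ be the tangent and cotangent spaces. We
extend all tensors, including $g$, complex multilinearly to
$T_x\otimes\mathbb C$. A tensor $f\in S^mT'_x$ is identified with the
homogeneous polynomial $f(\xi)=f(\xi,\dots,\xi)$. The symmetric product is then
the product of polynomials, and
$$
(if)(\xi)=g(\xi,\xi)f(\xi),\qquad (du)(\xi)=(\nabla_\xi u)(\xi).
$$
In particular, $i$ is injective, $d$ obeys the Leibniz rule, and $di=id$.

A vector $\xi\in T_x\otimes\mathbb C$ is {\it null} if $g(\xi,\xi)=0$. This
means that its real and imaginary parts are orthogonal and have equal lengths.

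\begin{Lemma}\label{null}
Let $\nu\in T_x$ be a unit vector. If $f\in S^mT'_x$ vanishes at every null
vector $\xi$ with $g(\xi,\nu)\ne0$, then $f\in\Ran i$. If, in addition, $jf=0$,
then $f=0$.
\end{Lemma}

\begin{proof}
Write $\xi=\xi'+s\nu$ with $\xi'\perp\nu$. Divide $f$ by
$g(\xi,\xi)=s^2+g(\xi',\xi')$ as a polynomial in $s$:
$$
f(\xi)=g(\xi,\xi)h(\xi)+a(\xi')s+b(\xi').
$$
For real $\xi'\ne0$, the two values $s=\pm\sqrt{-1}\,|\xi'|$ give
$a(\xi')=b(\xi')=0$. Hence $a=b=0$ and $f=ih$. If $jf=0$, then
$|f|^2=\langle f,ih\rangle=\langle jf,h\rangle=0$.
\end{proof}

Consequently, a field $u$ is conformal Killing if and only if
\begin{equation}\label{nulleq}
(\nabla_\xi u)(\xi)=0\quad\text{for all null vectors }\xi.
\end{equation}
The field $v$ in \eqref{ck} is automatically smooth, since $i$ is an injective
bundle map.

Now put $k=2m+1$. For $A\in(\otimes^kT'_x)\otimes S^mT'_x$, we write
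$A(\eta_1,\dots,\eta_k;\xi)$ for the corresponding function, which is linear in
each $\eta_r$ and is a polynomial of degree $m$ in $\xi$. Let $\sigma'$ be the
symmetrization in $\eta_1,\dots,\eta_k$. Denote by $W_x$ the linear space of all
$A$ that are trace-free in the last $m$ indices and satisfy
\begin{equation}\label{W}
A(\eta_1,\dots,\eta_{k-1},\xi;\xi)=0
\quad\text{for all }\eta_1,\dots,\eta_{k-1}\text{ and all null }\xi .
\end{equation}

\begin{Lemma}\label{conic}
Let $n\ge3$ and $k=2m+1$. If $A\in W_x$ and $\sigma'A=A$, then $A=0$.
Consequently, there is a constant $C=C(n,m)$ such that
\begin{equation}\label{est}
|A|\le C\,|A-\sigma'A|\quad\text{for all }A\in W_x .
\end{equation}
\end{Lemma}

\begin{proof}
Let $A\in W_x$ and $\sigma'A=A$. By polarization and Lemma~\ref{null}, it
suffices to show that $A(\eta,\dots,\eta;\xi)=0$ for every real $\eta$ and every
null $\xi\ne0$. After rescaling $\xi$, we can choose real orthonormal vectors
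$e_1,e_2,e_3$ whose span contains $\eta$ and such that $\xi=e_1+\sqrt{-1}\,e_2$.
The vectors
$$
\xi(t)=(1-t^2)e_1+\sqrt{-1}\,(1+t^2)e_2+2te_3\qquad(t\in\mathbb R)
$$
are null, and $\xi(0)=\xi$. For distinct $t_1,\dots,t_k$, consider the polynomial
$$
P(t)=A\big(\xi(t_1),\dots,\xi(t_k);\xi(t)\big).
$$
Its degree is at most $2m$. By \eqref{W} and the symmetry of $A$, it vanishes at
the $2m+1$ points $t_1,\dots,t_k$. Hence $P\equiv0$, and in particular
$$
A\big(\xi(t_1),\dots,\xi(t_k);\xi\big)=0 .
$$
By continuity, this holds for all $t_1,\dots,t_k$. The three coefficients of the
polynomial $\xi(t)$ are linearly independent, so the vectors $\xi(t)$ have the
same complex span as $e_1,e_2,e_3$. This span contains $\eta$, and
multilinearity gives $A(\eta,\dots,\eta;\xi)=0$.

Thus the linear map $A\mapsto A-\sigma'A$ is injective on the finite-dimensional
space $W_x$, which implies \eqref{est}. The constant does not depend on $x$
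because all tangent spaces are isometric.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section we assume Theorem~\ref{jet}, which is proved independently in
Sections 4 and~5.

The hypersurface $\Gamma$ either meets the interior of $M$ or contains an open
part of $\partial M$. Hence there is a chart
$(x^1,\dots,x^{n-1},y)$, centered at some $x_0\in\Gamma$, whose image is a ball
or the half $y\ge0$ of a ball, and in which $\{y=0\}\subset\Gamma$.

\begin{Lemma}\label{flat}
Under the hypotheses of Theorem~$\ref{main}$, the field $u$ vanishes to infinite
order on $\{y=0\}$.
\end{Lemma}

\begin{proof}
We show by induction that, for every $l\ge1$, we have $u=y^lw$ in the chart with
a smooth field $w$. For $l=1$ this is Taylor's formula. Suppose that $u=y^lw$.
Then $jw=0$ by continuity, and
$$
du=y^{l-1}\,(l\,dy\cdot w+y\,dw),
$$
where the dot is the symmetric product. By \eqref{ck}, the expression in
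parentheses lies in the subbundle $\Ran i$ for $y\neq0$, and so also for $y=0$.
At a point where $y=0$, we thus have
$$
dy(\xi)\,w(\xi)=0\quad\text{for all null }\xi .
$$
Lemma~\ref{null}, with $\nu$ the unit normal to $\{y=0\}$, gives $w=0$ at this
point. By Taylor's formula, $w$ is divisible by $y$, and the induction is complete.
\end{proof}

If $n\ge3$ or if $x_0$ is an interior point, Theorem~\ref{jet} now gives
$u\equiv0$. In the remaining case, the chart is a half-disc. Shrinking it, we
extend $g$ to a smooth metric on the whole disc, and we extend $u$ by zero. The
extended field is smooth by Lemma~\ref{flat}, is trace-free, and satisfies
\eqref{nulleq}. By Theorem~\ref{jet}, it vanishes in the disc. So the original
field vanishes near an interior point of $M$, and Theorem~\ref{jet} gives
$u\equiv0$ on $M$. Theorem~\ref{main} is proved.

\begin{proof}[Proof of Corollary $\ref{cor}$]
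Since $i$ and $j$ are adjoint, $S^m\tau'_M=\Ker j\oplus\Ran i$. Write
$u=\tilde u+iw$ with $j\tilde u=0$. Both summands of the decomposition are
preserved by parallel transport, so $\tilde u$ inherits the vanishing conditions
imposed on $u$. Moreover, $d\tilde u=i(v-dw)$. Hence $\tilde u=0$ by
Theorem~\ref{jet} or~\ref{main}. The injectivity of $i$ gives $v=dw$, and also
$w|_\Gamma=0$ if $u|_\Gamma=0$.
\end{proof}

\section{Proof of Theorem \ref{jet} in the case of $n\ge3$}

Let $k=2m+1$. In $(\nabla^ku)(\eta_1,\dots,\eta_k;\xi)$, the vector $\eta_k$
corresponds to the derivative that is applied first. Differentiating
\eqref{ck} $k-1$ times and using $\nabla g=0$, we obtain
$$
(\nabla^ku)(\eta_1,\dots,\eta_{k-1},\xi;\xi)
=g(\xi,\xi)\,(\nabla^{k-1}v)(\eta_1,\dots,\eta_{k-1};\xi).
$$
Together with $\nabla^k(ju)=0$, this shows that $\nabla^ku(x)\in W_x$ for all $x$.

By the Ricci identity, interchanging two adjacent derivatives changes
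$\nabla^ku$ by a linear expression in $u,\nabla u,\dots,\nabla^{k-2}u$, whose
coefficients are the curvature tensor and its derivatives. Hence
$\nabla^ku-\sigma'\nabla^ku$ is an expression of the same kind, and \eqref{est}
gives
\begin{equation}\label{closed}
|\nabla^{2m+1}u(x)|\le c(x)\sum_{s=0}^{2m}|\nabla^su(x)|
\end{equation}
with a continuous function $c$ on $M$.

Join $x_0$ to an arbitrary point by a smooth curve $\gamma:[0,1]\to M$, and put
$$
F(t)=\sum_{s=0}^{2m}\big|\nabla^su(\gamma(t))\big|^2 .
$$
By \eqref{closed}, we have $F'\le KF$ for some constant $K$. By \eqref{init},
$F(0)=0$. The nonnegative function $e^{-Kt}F(t)$ is nonincreasing, so it is zero.
Thus $u(\gamma(1))=0$. We have shown that the linear map taking $u$ to its
$2m$-jet at $x_0$ is injective, which proves the theorem for $n\ge3$.

\medskip

The order $2m$ cannot be lowered. On $\mathbb R^n$, the covector field
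$h(\xi)=2x_1\langle x,\xi\rangle-|x|^2\xi_1$ satisfies $dh=2x_1g$. So $h^m$ is
conformal Killing, and so is its trace-free part. The latter is homogeneous of
degree $2m$ in $x$. It is nonzero, since $h^m(\xi)=\xi_1^m$ at
$x=(1,0,\dots,0)$ and this polynomial does not vanish on the null cone.

\section{Proof of Theorem \ref{jet} in the two-dimensional case}

Every interior point of a smooth Riemannian surface has a connected neighborhood
with smooth coordinates $(x,y)$ in which $g=e^{2\mu}(dx^2+dy^2)$; see \cite{Ch}.
Put $z=x+\sqrt{-1}\,y$ and $Z=\partial/\partial\bar z$. The null vectors are the
multiples of $Z$ and of $\bar Z$. The Christoffel symbols of $g$ give
$\nabla_ZZ=2(Z\mu)Z$, so \eqref{nulleq} yields
$$
0=(\nabla_Zu)(Z)=Z\big(u(Z)\big)-2m(Z\mu)\,u(Z).
$$
Thus $e^{-2m\mu}u(Z)$ is a holomorphic function of $z$. If $u$ vanishes to
infinite order at some point of the neighborhood, then $u(Z)=0$ in the whole
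neighborhood. Since $u$ is real, also $u(\bar Z)=0$, and $u=0$ there by
Lemma~\ref{null}.

Hence the set of interior points at which $u$ vanishes to infinite order is open
as well as closed in the interior of $M$. It is nonempty by hypothesis, and the
interior is connected and dense. Therefore $u\equiv0$, and Theorem~\ref{jet} is
proved.

\medskip

For $n=2$, the point does have to be interior. On the Euclidean half-plane
$x\ge0$, the field $\operatorname{Re}f\,dx+\operatorname{Im}f\,dy$ with
$f=\exp(-z^{-1/2})$ is smooth, is conformal Killing, and vanishes to infinite
order at the origin. This is why the extension by zero was needed in Section~3.

\end{document}
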